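# The Capacity of Two Interfering Packet Links under ARQ Feedback, with and without Cognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much two interfering links can gain from ARQ feedback when arbitrary codes are allowed. The channel is the standard binary fading model with long packets, in which each of the four links is on independently with probability $p$. For every $p$, we find the capacity region in two cases. In the first, each transmitter receives only the ACK/NACK of its own link. In the second, the primary user (PU) has only this feedback, while a cognitive secondary user (SU) learns all past link states. Both regions are achieved by sending each symbol at most twice and then moving it, if still unacknowledged, to a coded layer meant for both receivers. The converses cover nonlinear codes and every packet length. For $p=1/2$, ARQ feedback raises the sum capacity from $3/4$ to $46/53$, and cognition raises it to $1055/1192$. The known value under global feedback is $9/10$.

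## I. Introduction

Retransmissions give interference a structure that a neighboring receiver can exploit. Michelusi, Popovski and Zorzi [1] developed this idea into *chain decoding*, in which an SU buffers collided signals and resolves them with the help of later transmissions. They proved that their protocol is the best way to select uncoded SU packets against a fixed primary ARQ process.

A more basic question remains. What rates can the two links reach with ARQ feedback if both may use any code? We answer it for the binary fading packet model [2], [3]. The following example shows why a link's own acknowledgments can help its neighbor.

**Example 1.** Let $p=1/2$, and let a transmitter send four symbols. On average, one reaches only its own receiver, one only the other receiver, one both, and one neither. Thus two symbols are delivered and two interfere. With ACK/NACK feedback, the transmitter can recover its two losses by further coded transmissions that avoid the acknowledged symbols. Now four symbols are delivered and at most three interfere. One symbol stays hidden from the other receiver, although the transmitter does not know which one. ∎

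Hiding has a price. An acknowledged symbol may hit the other receiver during a collision, and that receiver never gets a second copy with which to cancel it. We determine the resulting tradeoff when both transmitters have only ARQ feedback (Theorem 1) and when the SU is cognitive (Theorem 2).

Interference cancellation based on a primary ARQ process goes back to [4]. For the channel studied here, [2] gives the capacity regions with no feedback and with global delayed state feedback. The closest work is [5], which shows that the global region is reached if each transmitter learns both of its outgoing links. That paper also states that certain other local views give no gain at all. Theorem 1 and Remark 1 show that no such statement can hold for a view containing the direct link, when the receivers know the link states. To our knowledge, neither region found here was known.

Several ingredients come from earlier work. That ARQ reduces what a silent listener collects has been used for erasure broadcast [6] and for secrecy [7]. Common and private layers are due to [8], and feeding past losses into a later common layer follows [9]. Lemma 1(b) is a form of the leakage lemma of [2], and Lemma 1(c) is a known property of submodular functions [10]. The new step is to treat acknowledged and unacknowledged slots as separate variables of an equivocation function, and to match the resulting bounds by a protocol.

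Sec. II gives the model and Sec. III the converse tools. Sec. IV describes the protocol, and Sec. V states the capacity regions. Secs. VI and VII contain numerical results and conclusions. The longer proofs are in the Appendices.

## II. System Model

### A. Channel

User 1 is the PU and user 2 is the SU. Throughout, $\{i,j\}=\{1,2\}$. In slot $t$, transmitter $j$ sends a packet $X_{j,t}\in\mathbb F_2^L$, and receiver $i$ observes

$$Y_{i,t}=A_{i,t}X_{i,t}+B_{j,t}X_{j,t}.$$

Here $A_{j,t}$ is the state of the direct link of transmitter $j$, and $B_{j,t}$ is the state of its cross link. All states are independent Bernoulli($p$) variables, with $0<p<1$. Both receivers know them when decoding. We write

$$q=1-p,\qquad r=1-pq=q+p^2 .$$

### B. Transmitters

The messages $W_1,W_2$ are independent and uniform.

1. An *ARQ transmitter* forms $X_{j,t}$ from $W_j$ and $A_{j,1},\dots,A_{j,t-1}$. An ACK, $A_{j,t}=1$, means that the packet reached the receiver's buffer, possibly with interference.
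2. A *cognitive transmitter* forms $X_{j,t}$ from $W_j$ and the past states of all four links.

### C. Performance metrics

Rates are in packets per slot. A pair $(R_1,R_2)$ is achievable if, for some $L$, there are $n$-slot codes with $\lceil 2^{nLR_j}\rceil$ messages whose average error probability tends to zero. Shared randomness can be fixed at its best value, so it does not affect achievability.

Let $\mathcal C_{\rm ARQ}$ be the closure of the achievable set with two ARQ transmitters. Let $\mathcal C_{\rm cog}$ be the closure when transmitter 2 is cognitive instead. Without feedback, the region is $R_j\le p$, $R_1+R_2\le 1-q^2$ [2]. We measure the excess over this sum rate by

$$m=\frac{(R_1+R_2-1+q^2)^+}{pq}. \tag{1}$$

## III. Equivocation and Cuts

Let $\omega_t$ consist of the four link states in slot $t$ and an independent uniform variable $U_t\in[0,1]$, which the encoders do not see. An *event* is a measurable set of values of $\omega_t$. Put $\mathcal A_j=\{A_j=1\}$ and $\mathcal B_j=\{B_j=1\}$.

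For a code and an event $\mathcal S$, let $Z_j(\mathcal S)=(X_{j,t}:\omega_t\in\mathcal S)$ and

$$F_j(\mathcal S)=\frac{H(Z_j(\mathcal S)\mid\omega^n)}{nL},\qquad E_j(\mathcal S)=R_j-F_j(\mathcal S),$$

where $R_j$ is the exact rate of the code. Thus $E_j(\mathcal S)\ge0$ is the equivocation of $W_j$ for a listener who hears transmitter $j$ in the slots of $\mathcal S$.

**Lemma 1.**

(a) Along a sequence of codes with vanishing error, every event $\mathcal K$ satisfies, up to a term $o(1)$,

$$R_i\le \mathbb P(\mathcal K)+F_i(\mathcal A_i\setminus\mathcal K)+F_j(\mathcal B_j\setminus\mathcal K)-F_j(\mathcal B_j). \tag{2}$$

(b) If $\mathcal S\subseteq\mathcal T$, then $\mathbb P(\mathcal T)F_j(\mathcal S)\ge\mathbb P(\mathcal S)F_j(\mathcal T)$.

(c) For an ARQ transmitter, $E_j(\mathcal S)=e_j(x,y)$ depends only on

$$x=\mathbb P(\mathcal S^c\mid A_j=1),\qquad y=\mathbb P(\mathcal S^c\mid A_j=0). \tag{3}$$

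The function $e_j$ is nondecreasing and convex in each variable separately.

*Proof.* (a) By Fano's inequality,

$$nL(R_i-o(1))\le H(Y_i^n\mid\omega^n)-H(Y_i^n\mid W_i,\omega^n).$$

The last term equals $nLF_j(\mathcal B_j)$. The slots in $\mathcal K$ contribute at most $nL\,\mathbb P(\mathcal K)$ to the first term. The other outputs are determined by $Z_i(\mathcal A_i\setminus\mathcal K)$ and $Z_j(\mathcal B_j\setminus\mathcal K)$.

(b) The inputs up to slot $t$, together with $\omega^{t-1}$, are independent of $\omega_t,\dots,\omega_n$. The chain rule therefore gives

$$nLF_j(\mathcal S)=\mathbb P(\mathcal S)\sum_t H\big(X_{j,t}\mid Z_j^{t-1}(\mathcal S),\omega^{t-1}\big).$$

No term of the sum increases when $\mathcal S$ is enlarged.

(c) Fix the feedback sequence $A_j^n$. The entropy of a set of input packets is a submodular function of that set. The listener samples the slots independently, with probability $1-x$ for ACK slots and $1-y$ for NACK slots. The expected entropy is multilinear and nondecreasing in the $n$ sampling probabilities, and its mixed second derivatives are nonpositive by submodularity. It is therefore nonincreasing and concave in $x$, and likewise in $y$. Now average over $A_j^n$. ∎

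We call (2) the *cut* $\mathcal K$ at receiver $i$.

## IV. Retransmission Protocol

A frame has $K$ blocks of $N$ slots. A packet consists of $\ell$ symbols of a large field $\mathbb F$ of characteristic two. Each slot is *loaded* with some linear forms in the data symbols. The transmitted packet consists of $\ell$ independent, uniformly random combinations of these forms, with coefficients known to all terminals.

### A. ARQ encoder

The parameters satisfy $0\le h\le b\le qa$ and $a\le R$. Each slot $s$ of a block $k\le K-2$ receives $R\ell$ new symbols. These are divided into parts 0, 1, 2 and 3, of sizes

$$(R-a)\ell,\qquad (a-b/q)\ell,\qquad (b-h)\ell/q,\qquad h\ell/q.$$

Rounding is negligible for large $\ell$. To *publish* a form in these symbols means to load it into every slot of block $k+2$. There are four rules.

- **R1)** Publish part 0. Load parts 1, 2 and 3 into slot $s$. After an ACK, these three parts are never used again.
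- **R2)** After a NACK, publish part 1. Cut each of parts 2 and 3 into $N$ equal pieces, and load one piece of each into each slot of block $k+1$.
- **R3)** Publish the pieces whose second attempt gets a NACK.
- **R4)** If slot $s$ got a NACK, also publish $p^3h\ell/q$ random combinations of its part 3.

Define

$$e(x,y)=p\,[ax+y\psi(x)],\qquad \psi(x)=(b-h)x+h(x-p^2)^+. \tag{4}$$

The *profile* of this encoder is $F(\mathcal S)=R-e(x,y)$ when $\mathbb P(\mathcal S)>0$, with $(x,y)$ as in (3). For null events, $F(\mathcal S)=0$.

### B. Cognitive encoder

Transmitter 2 loads $\varphi\ell$ new symbols into each slot $s$ of a block $k\le K-2$. It publishes them if and only if $B_{2,s}=1$. Its profile is

$$F_2(\mathcal S)=p\varphi\,\mathbf 1\{\mathbb P(\mathcal S)>0\}+\varphi\,\mathbb P(\mathcal S\setminus\mathcal B_2).$$

For these encoders, the cuts are also sufficient.

**Lemma 2.** Suppose the transmitters use encoders of the above kinds, with profiles $F_1,F_2$. If $(R_1,R_2)$ satisfies (2) for every event and both receivers, then it lies in the closure of the achievable set.

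*Proof.* See Appendix A. ∎

## V. Capacity Regions

**Theorem 1.** For every $p\in(0,1)$, a nonnegative pair $(R_1,R_2)$ belongs to $\mathcal C_{\rm ARQ}$ if and only if $m\le 1/2$ and there are numbers $(a_j,b_j,h_j)$, $j=1,2$, with $h_j=0$ when $p^2\ge q$, such that for both orders of $(i,j)$

$$0\le h_j\le b_j\le qa_j,\qquad a_j\le R_j,\qquad a_j+qb_j-p^2h_j=m, \tag{5}$$

$$R_i+p^3(m+rb_j)\le p, \tag{6}$$

$$(a_i+b_i-h_i)+(a_j+qb_j)\le1. \tag{7}$$

*Proof.* See Appendix C. ∎

By (5), each user hides a rate $pqm$ from the other receiver. Condition (6) charges the other user for the collisions that can no longer be cancelled. Condition (7) comes from collided slots in which both users get an ACK.

**Theorem 2.** For every $p\in(0,1)$, a nonnegative pair $(R_1,R_2)$ belongs to $\mathcal C_{\rm cog}$ if and only if $R_1\le p$ and

$$R_2+p^3\Big[m+\frac rq(m-R_1)^+\Big]\le p, \tag{8}$$

$$R_2\ge(1-q^2)m+\frac{p^3}{1-p^2}(2m-1)^+. \tag{9}$$

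To achieve this region, the SU needs only the past states of its link to the PU receiver.

*Proof.* See Appendix D. ∎

**Corollary 1.** Let the PU run at its interference-free capacity $R_1=p$. With ARQ feedback alone, the largest SU rate is $pq$. With cognition and $p\ge1/2$, it is $pq(1+q)$.

*Proof.* In the first case, (6) forces $m=0$. In the second, a rate above $pq$ equals $pq(1+m)$, so (9) gives $m\le q$. The value $m=q$ satisfies (8) and (9), because $q\le1/2\le p$ and $q(1+r)\le1$. ∎

**Remark 1.** ARQ feedback gives a strict gain even for $L=1$. Let both users have rate $R$. In each block, each user sends a random linear codeword carrying a common message, and adds an uncoded bit to a small fraction $a$ of the slots. The two users choose disjoint slots for these bits. Unacknowledged bits join the next common message, which then has rate $R-pa$.

Decoding backwards, a receiver already knows the unacknowledged bits. It sets aside the received slots that contain an acknowledged bit, decodes both common messages, and then reads its own acknowledged bits. The multiple-access conditions are $2(R-pa)<1-q^2-pa-p^2a$ and $R-pa<p-O(a)$. For small $a$, the sum rate therefore approaches $1-q^2+pqa$.

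## VI. Numerical Results

Let $p=1/2$. Adding the two inequalities (6) and using $qb_j\ge m-R_j$ gives $m\le25/53$. Equality is attained by $R_j=a_j=23/53$, $b_j=4/53$, $h_j=0$.

In the cognitive case, (8) and (9) give $m\le161/298$. Equality holds at $(R_1,R_2)=(556,499)/1192$.

| Feedback | Sum capacity | Largest $R_2$ at $R_1=1/2$ |
|---|---|---|
| None [2] | $3/4$ | $1/4$ |
| ARQ at both users | $46/53\approx0.868$ | $1/4$ |
| ARQ at the PU, cognitive SU | $1055/1192\approx0.885$ | $3/8$ |
| Global at both users [2] | $9/10$ | $3/8$ |

ARQ feedback alone thus gives about 79% of the sum-rate gain of global feedback. A cognitive SU raises this to about 90%.

For $p\ge2/3$, the symmetric point with $a_j=m=1/2$ and $b_j=h_j=0$ satisfies (5)–(7). The ARQ sum capacity is then $1-q^2+pq/2$.

## VII. Conclusions

We have found the capacity regions of the binary fading packet channel under ARQ feedback, with and without a cognitive SU. In both cases, two attempts per symbol followed by a published coded layer are optimal among all codes.

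The achievability proofs use long packets, and the matching of the bounds uses independent links with a common $p$. The exact regions for unequal link statistics and for Gaussian fading are not settled here.

## Appendix A: Proof of Lemma 2

Fix $K$, and let $|\mathbb F|$, $\ell$ and $N$ tend to infinity in this order. The estimates below hold with probability tending to one, uniformly over sets of slots.

*1) Reduction to ranks.* Treat a frame, including its encoders, as one use of a memoryless interference channel whose inputs are the data symbols. Use independent uniform random codebooks, and let each receiver treat the other user as noise [11]. User $i$ then achieves, in symbols per frame, the expected rank of its received linear system minus the expected rank of the interfering part of that system.

*2) A rank formula.* Let $V_t$ be the span of the forms loaded into slot $t$ by the transmitters whose links to receiver $i$ are on. The receiver obtains $\ell$ independent uniform elements of $V_t$. By the defect form of Rado's theorem [12], the largest rank obtainable by choosing $\ell$ vectors from each $V_t$ is

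$$\min_{J}\Big\{\dim\sum_{t\in J}V_t+\ell\,|J^c|\Big\}, \tag{10}$$

where $J$ ranges over sets of slots. Some minor of this order is thus a nonzero polynomial of degree at most $KN\ell$ in the coefficients. By the Schwartz–Zippel lemma, random coefficients attain (10) with probability at least $1-KN\ell/|\mathbb F|$.

*3) Counting dimensions.* Given $J$, let $\theta_k(g)$ be the fraction of the slots of block $k$ with link state $g$ that belong to $J$. Let $\mathcal S_k$ be the event $\{(g,u):u<\theta_k(g)\}$.

Consider one user, and let $\mathcal D$ be the event that its link to receiver $i$ is on. The space $\sum_{t\in J}V_t$ is a direct sum over users and over the blocks in which symbols originate, so each such group can be counted separately.

The published forms originating in block $k$ have dimension $N\ell(\pi+o(1))$. Here $\pi=R-e(1,1)\ge0$ for the ARQ encoder, and $\pi=p\varphi$ for the cognitive encoder. Modulo these forms, $J$ contributes dimension $N\ell(f_k+o(1))$, where, respectively,

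$$f_k=e(1,1)-p[ax_k+y_k\psi(x_{k+1})],\qquad f_k=\varphi\,\mathbb P\big((\mathcal S_k\cap\mathcal D)\setminus\mathcal B_2\big),$$

and $(x_k,y_k)$ are the coordinates (3) of $\mathcal S_k\cap\mathcal D$.

The second formula is immediate. For the first, count what remains unknown, in units of $N\ell$:

- Symbols acknowledged at the first attempt and missed contribute $pax_k$.
- A fraction $qy_k$ of the first attempts get a NACK and are missed. Of their pieces, a fraction $px_{k+1}$ are acknowledged and missed. Part 2 thus contributes $p(b-h)y_kx_{k+1}$.
- Part 3 contributes $hy_k(px_{k+1}-p^3)^+$, since every square submatrix of each random matrix in R4 is nonsingular with probability tending to one.

All the published forms are present when $\mathbb P(\mathcal S_{k+2}\cap\mathcal D)>0$. Hence the dimension of the group, in units of $N\ell$, is at least

$$\pi\,\mathbf 1\{\mathbb P(\mathcal S_{k+2}\cap\mathcal D)>0\}+f_k+o(1), \tag{11}$$

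with equality when the indicator is one. Taking $J$ to be all slots shows that the interfering rank is at most $KN\ell(F_j(\mathcal B_j)+o(1))$.

*4) A stationary cut is worst.* Let $\Phi(\theta)$ be the sum, over $k=1,\dots,K$, of $1-\mathbb P(\mathcal S_k)$ and the two users' terms (11) without their $o(1)$. Block indices are read modulo $K$. Then (10) is at least $N\ell(\min\Phi-O(1)-Ko(1))$, where the $O(1)$ term accounts for the last two blocks and does not depend on $K$.

The function $\Phi$ is lower semicontinuous on $[0,1]^{16K}$ and invariant under cyclic shifts. It is also submodular with respect to coordinatewise minimum and maximum. Indeed, each of its terms is of one of three kinds:

- an affine function;
- a concave function of a nonnegative linear form, namely an indicator term;
- a term $-py_k\psi(x_{k+1})$, in which $y_k\psi(x_{k+1})$ is a product of nonnegative, nonincreasing supermodular functions of $\theta$, and is therefore supermodular.

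The coordinatewise minimum of two minimizers is therefore a minimizer. Taking the minimum of all shifts of one minimizer gives a minimizer with $\mathcal S_k=\mathcal S$ for all $k$. With $\mathcal K=\mathcal S^c$,

$$\min\Phi=K\,[\mathbb P(\mathcal K)+F_i(\mathcal A_i\setminus\mathcal K)+F_j(\mathcal B_j\setminus\mathcal K)]\ge K\,[R_i+F_j(\mathcal B_j)].$$

Subtract the interfering rank, divide by $KN\ell$, and let $K\to\infty$. ∎

## Appendix B: Two Attempts Suffice

If $m>0$, then (1) and (6) imply that user $j$ satisfies

$$R\ge pq+pr(m+p^2b). \tag{12}$$

The next lemma shows that the constraint $b\le qa$ then comes for free.

**Lemma 3.** Suppose that (12) holds, $R\le p$, $0\le h\le b$, and $m=R+qb-p^2h$. Then $b\le qR$ in each of two cases:

(i) $h=0$ and $m\le1/(1+r)$;

(ii) $p^2<q$ and $m\le1/2$.

*Proof.* By (12), $R>0$. Assume $b>qR$.

(i) Here $m>(1+q^2)R$. If $p\le1/2$, use $pq\ge qR$ in (12). This gives

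$$1>r(1+qr)\ge\tfrac34\cdot\tfrac{11}8>1.$$

If $p>1/2$, use $pq\ge pq(1+r)m$ instead. This gives

$$R\ge(1-q^2+pq^3)m>\big(1-q^4+pq^3(1+q^2)\big)R\ge R.$$

Both are contradictions.

(ii) Here $p<0.62$, $m+p^2b>(1+q^2)R$, and $m>(1+q^2-p^2q)R$.

If $p\le0.4$, using $pq\ge qR$ in (12) gives $r(1+q^2)<1$. But $r(1+q^2)-1=q(q-p-pq^2)>0$.

If $p>0.4$, use $pq\ge2pqm$ and the identity $2pq+pr=1-q^3$. Then (12) gives

$$1>1+q^2(p-q^3-2p^3).$$

The last bracket is concave in $p$ and positive at $0.4$ and $0.62$, a contradiction. ∎

## Appendix C: Proof of Theorem 1

### A. Converse

Only finitely many values of $E_1,E_2$ are used. We pass to a subsequence of codes along which they converge, and drop the $o(1)$ in (2).

The cut $\mathcal K=\emptyset$ gives $E_j(\mathcal A_j)=0$. Monotonicity, and Lemma 1(b) with $\mathcal T$ the sure event, then give

$$e_j(0,y)=0,\qquad e_j(x,0)\le pxR_j. \tag{13}$$

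The cuts $\mathcal A_i\cup\mathcal B_j$, $\mathcal A_i$ and $\mathcal A_i\cap\mathcal A_j\cap\mathcal B_j$ give, respectively,

$$e_j(q,q)\ge pqm, \tag{14}$$

$$R_i+e_j(r,r)-e_j(q,q)\le p, \tag{15}$$

$$e_i(p^2,1)+e_j(r,q)-e_j(q,q)\le p^3. \tag{16}$$

In particular, $R_i\le p$. If $m=0$, all parameters in the theorem can be taken to be zero.

Let $m>0$, and multiply each $e_j$ by $pqm/e_j(q,q)\le1$. This preserves monotonicity, convexity and (13)–(16), and makes (14) an equality.

*1) Bounds for one user.* Omit the index $j$. Put

$$d=(m-R)^+,\qquad \kappa=(q-p^2)^+/p^2,$$

and define $\zeta$ by $e(r,q)=pqm+p^3(m+\zeta)$. Convexity in $x$ and $e(0,q)=0$ give $\zeta\ge0$.

Convexity in $y$ at the points $0,q,r$, together with (13), gives

$$e(r,r)\ge e(r,q)+\frac{p^2}{q}\big(e(r,q)-prR\big)^+.$$

Therefore

$$\frac{e(r,r)-e(q,q)}{p^3}\ge\begin{cases}m+r(d+\zeta)/q,&d>0,\\ m,&d=0.\end{cases} \tag{17}$$

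Next, $e(p^2,q)\ge p^3(m-\kappa\zeta)$. This is convexity in $x$, at the points $0,q,p^2$ if $p^2\ge q$, and at the points $p^2,q,r$ otherwise. Convexity in $y$ at $0,q,1$ gives

$$e(p^2,1)\ge e(p^2,q)+\frac pq\big(e(p^2,q)-p^3R\big)^+\ge p^3\big(m+w(\zeta)\big),$$

where $w(z)=\max\{(pd-\kappa z)/q,\,-\kappa z\}$. By (16), the pair $(z_1,z_2)=(\zeta_1,\zeta_2)$ satisfies

$$w_i(z_i)+z_j\le1-2m,\qquad i=1,2. \tag{18}$$

*2) The bound $m\le1/2$.* If $p\ge1/2$, then $\kappa\le1$, and it suffices to add the two inequalities (18). If $p<1/2$, add the two inequalities (15) and use (17). This gives $(q+2p^2)m\le p$, and $q+2p^2-2p=q(1-2p)>0$.

*3) Reducing $\zeta$.* We claim that (18) has a solution with $0\le z_j\le\zeta_j$ and $\kappa z_j\le d_j$. If $\kappa=0$, take $z_1=z_2=0$. For $\kappa>0$ there are two cases.

*Case $p\ge0.53$.* Here $\kappa^2\le q$, because $\kappa/\sqrt q$ decreases in $p$ and is below one at $0.53$. Choose a solution with $0\le z_j\le\zeta_j$ that minimizes $z_1+z_2$.

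Suppose $\kappa z_i>d_i$. Then $w_i(z)=-\kappa z$ near $z_i$. Constraint $i$ in (18) is tight, since otherwise $z_i$ could be lowered. Thus $z_j=1-2m+\kappa z_i>0$. Lower $z_i$ by a small $\varepsilon$ and $z_j$ by $\kappa\varepsilon$. Constraint $i$ is unchanged, and the left side of constraint $j$ changes by at most $(\kappa^2/q-1)\varepsilon\le0$. This contradicts minimality.

*Case $p<0.53$.* Take $z_j=\min\{\zeta_j,d_j/\kappa\}$. Constraint $i$ still holds if $z_i=\zeta_i$. Otherwise $w_i(z_i)=-d_i$, and we must show that $z_j-d_i\le1-2m$. This is clear if $d_j=0$.

If $d_j>0$, put $b=(d_j+z_j)/q$, so that $(q-p^2)b\le d_j$. By (15) and (17), user $j$ satisfies (12). Hence

$$q(1-p^2-p^4)\,b=(q-p^2+p^3r)\,b\le d_j+p^3rb\le(1-pr)m-pq\le q^3/2.$$

For $p\le0.53$, we have $p^2+p^4\le0.7p$ and

$$(2-3p)(1-0.7p)-q^2=1-2.4p+1.1p^2>0.$$

It follows that $b\le(2-3p)/2=q-p/2$. Therefore

$$z_j-d_i-(1-2m)\le qb+R_1+R_2-1=q(b+pm-q)\le0.$$

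This proves the claim.

*4) The parameters.* Set

$$a_j=m-d_j,\qquad b_j=(d_j+z_j)/q,\qquad h_j=z_j/p^2.$$

Then $h_j=0$ when $p^2\ge q$, $a_j\le R_j$, and $a_j+qb_j-p^2h_j=m$. The bound $h_j\le b_j$ follows from $\kappa z_j\le d_j$. If $d_j=0$, then $b_j=0$.

Condition (6) now follows from (15) and (17). Condition (7) follows from (18), since

$$a_j+qb_j=m+z_j,\qquad a_i+b_i-h_i=m+(pd_i-\kappa z_i)/q.$$

Finally, if $d_j>0$, then $a_j=R_j$, and Lemma 3 gives $b_j\le qa_j$. Case (i) of the lemma applies when $\kappa=0$, and case (ii) applies otherwise.

### B. Achievability

Use ARQ encoders with parameters $(R_j,a_j,b_j,h_j)$. From now on $e_j$ denotes the function (4), and $E_j=R_j-F_j$ refers to the profile. Direct substitution gives

$$e(q,q)=pqm,\qquad e(r,r)=pqm+p^3(m+rb).$$

We need three further facts.

- **(F1)** Removing probability $\varepsilon$ from an event raises $e$ by at most $\varepsilon$. Indeed, $a\le p$ and $b\le qa$ imply $\partial_xe\le p$ and $\partial_ye\le q$.
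- **(F2)** We have $e(p,1)\le e(r,r)$, because the difference is at least $p[aq^2-pq\,\psi(p)]\ge0$.
- **(F3)** If $\mathcal B_j\setminus\mathcal K$ is not null, then

$$E_j(\mathcal B_j\setminus\mathcal K)-pqm\le(a_j+qb_j)\,\mathbb P(\mathcal K\cap\mathcal B_j\cap\mathcal A_j)+\frac{pb_j}{q}\,\mathbb P(\mathcal K\cap\mathcal B_j\cap\mathcal A_j^c).$$

To obtain (F3), start from $(q,q)$ and increase first $x$ and then $y$.

By Lemma 2, it suffices to prove that every event $\mathcal K$ satisfies

$$E_i(\mathcal A_i\setminus\mathcal K)+E_j(\mathcal B_j\setminus\mathcal K)-pqm\le\mathbb P(\mathcal K). \tag{19}$$

Inclusions below are meant up to null events.

*Case 1: $\mathcal K$ contains $\mathcal A_i$ and $\mathcal B_j$.* The left side is $R_1+R_2-pqm\le1-q^2\le\mathbb P(\mathcal K)$.

*Case 2: $\mathcal K$ contains $\mathcal A_i$ but not $\mathcal B_j$.* For $\mathcal K=\mathcal A_i$, (19) is (6). Larger events follow from (F1).

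*Case 3: $\mathcal K$ contains $\mathcal B_j$ but not $\mathcal A_i$.* For $\mathcal K=\mathcal B_j$, (19) reads $e_i(p,1)+R_j-pqm\le p$. This follows from (F2) and from (6) with the users exchanged. Larger events follow from (F1).

*Case 4: $\mathcal K$ contains neither.* Let $\mathcal Q=\mathcal A_i\cap\mathcal A_j\cap\mathcal B_j$. Since $\mathbb P(\mathcal Q)=p^3$, (4) gives

$$E_i(\mathcal A_i\setminus\mathcal K)\le(a_i+b_i-h_i)\,\mathbb P(\mathcal K\cap\mathcal Q)+(a_i+b_i)\,\mathbb P(\mathcal K\cap\mathcal A_i\cap\mathcal Q^c).$$

Together with (F3), this bounds the left side of (19) by the integral over $\mathcal K$ of a weight depending on the link state. On $\mathcal Q$, the weight is at most one by (7). On $\mathcal A_i\cap\mathcal B_j\cap\mathcal A_j^c$, it is

$$a_i+b_i+\frac{pb_j}{q}\le\frac{1+q}{2}+\frac p2=1,$$

because $a_1,a_2\le m\le1/2$. Elsewhere at most one user contributes, with weight at most $a+b\le1$. This proves (19). ∎

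## Appendix D: Proof of Theorem 2

Put $\varphi=R_2/p-qm$, so that $R_2=p\varphi+pqm$. Condition (9) is equivalent to

$$\varphi\ge m,\qquad p^2(1-m)+(1-p^2)\varphi\ge m. \tag{20}$$

### A. Converse

The cut $\mathcal A_1$ at receiver 1 gives $R_1\le p$. For $j=1$, the derivations of (13)–(15) and (17) do not depend on the feedback of transmitter 2. They give (8).

The cut $\mathcal A_1\cup\mathcal B_2$ at receiver 1 gives $F_2(\mathcal B_2)\le p\varphi$. By Lemma 1(b),

$$F_2(\mathcal T)\le\varphi\,\mathbb P(\mathcal T)\qquad\text{for every }\mathcal T\supseteq\mathcal B_2. \tag{21}$$

For $\mathcal T=\mathcal A_2\cup\mathcal B_2$, the left side is $R_2$ and $\mathbb P(\mathcal T)=p+pq$. Hence $\varphi\ge m$.

Now use the cut $\mathcal K=\mathcal A_2\cap\mathcal B_2^c\cap\mathcal A_1\cap\mathcal B_1$ at receiver 2:

$$E_2(\mathcal A_2\setminus\mathcal K)+e_1(q+p^2q,q)-e_1(q,q)\le p^3q.$$

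By convexity in $x$, (13) and (14), the difference of the two values of $e_1$ is at least $p^3qm$. So $E_2(\mathcal A_2\setminus\mathcal K)\le p^3q(1-m)$. Applying (21) to $\mathcal T=(\mathcal A_2\setminus\mathcal K)\cup\mathcal B_2$ gives

$$R_2-p^3q(1-m)\le\varphi\,[p+pq(1-p^2)].$$

This is the second inequality in (20).

### B. Achievability

The SU uses the cognitive encoder with parameter $\varphi$. The PU uses the ARQ encoder with

$$a=\min\{m,R_1\},\qquad b=(m-R_1)^+/q,\qquad h=0.$$

From (8) and (9), $(1-q^2)m\le p-p^3m$, that is, $m\le1/(1+r)$. Lemma 3(i) then gives $b\le qa$. Thus (F1)–(F3) hold for the PU, and (8) is (6) with $i=2$.

*Receiver 1.* The cut condition is

$$E_1(\mathcal A_1\setminus\mathcal K)+(R_2-pqm)\,\mathbf 1\{\mathcal K\supseteq\mathcal B_2\}\le\mathbb P(\mathcal K).$$

If $\mathcal K\supseteq\mathcal B_2$, it follows as in Cases 1 and 3 of Appendix C. Otherwise it follows from $R_1\le p$ when $\mathcal K\supseteq\mathcal A_1$, and from (F1) and $e_1(0,1)=0$ when $\mathcal K\not\supseteq\mathcal A_1$.

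*Receiver 2.* Events containing $\mathcal A_2$ are handled as in Cases 1 and 2. For the others, put $\mathcal H=\mathcal A_2\setminus\mathcal B_2$. The cut condition becomes

$$pqm\le\mathbb P(\mathcal K)-[E_1(\mathcal B_1\setminus\mathcal K)-pqm]+\varphi\,\mathbb P(\mathcal H\setminus\mathcal K). \tag{22}$$

If $\mathcal K\supseteq\mathcal B_1$, this follows from $R_1\le p\le\mathbb P(\mathcal K)$.

Otherwise, (F3) bounds the bracket by the integral over $\mathcal K$ of a weight $\chi\le1$. This weight equals $m$ on $\mathcal A_1\cap\mathcal B_1$, equals $pb/q$ on $\mathcal B_1\setminus\mathcal A_1$, and is zero elsewhere. The right side of (22) is therefore at least $\mathbb E[\mathbf 1_{\mathcal H}\min\{\varphi,1-\chi\}]$.

By (8), $\varphi\le1-rm$. Also $pb/q\le pa\le rm$. The expectation thus equals

$$pq\,\big[p^2\min\{\varphi,1-m\}+(1-p^2)\varphi\big],$$

which is at least $pqm$ by (20). Lemma 2 completes the proof. ∎
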